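\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cJ{\mathcal{J}}
\def\wt{\mathsf{wt}}

\begin{document}

\title{A symplectic homotopy K3 surface whose orientable Lagrangians are all tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an obstruction to representing homology classes of a symplectic four-manifold by embedded oriented Lagrangians. It applies to simply connected manifolds, and does not follow from the Seiberg--Witten adjunction inequality. Using it we construct an integral symplectic manifold homeomorphic to the K3 surface, whose basic classes are all multiples of the canonical class, and in which every orientable Lagrangian is a torus. The known constraints allow a lattice of Lagrangian classes of rank $20$, but the Lagrangians span a lattice of rank $2$. The proof carries objects of the Fukaya category around a pseudo-Anosov mapping torus.
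\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lagrangian classes and mirror symmetry}

We begin with motivation, which plays no role in the proofs.

The versality approach to homological mirror symmetry \cite{SeQ,ShV} starts from a collection of Lagrangians large enough to split-generate the Fukaya category, and identifies their $A_\infty$ algebra by deformation theory. One would like to know when such a supply of Lagrangians exists. The first test is homological. Lagrangians are mirror to algebraic cycles, and classes of zero symplectic area are mirror to Hodge classes. So the mirror of the Hodge conjecture predicts that such classes are combinations of Lagrangians, unless there is a topological reason why not. For complex surfaces the Hodge conjecture is a theorem of Lefschetz, which makes real dimension four the natural place to test the prediction.

In that dimension the topological constraints are well known. Let $(X,\omega)$ be a closed simply connected symplectic four-manifold with $b^+>1$ and canonical class $K_X$. An oriented Lagrangian $S\subset X$ of genus $g$ satisfies
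\[ \omega(S)=0,\qquad K_X\cdot S=0,\qquad S\cdot S=2g-2.\]
The first two conditions characterize the classes of \emph{immersed} Lagrangians, by the Gromov--Lees $h$-principle (compare \cite{SW}). For embedded ones, the third condition and the adjunction inequality add that $S$ is orthogonal to every Seiberg--Witten basic class. Let
\[ V(X,\omega)\subset H_2(X) \]
be the orthogonal complement of $[\omega]$ and the basic classes. It is natural to ask whether embedded oriented Lagrangians span $V(X,\omega)\otimes\Q$ when $[\omega]$ is integral. They do for smooth hypersurfaces in $\mathbb{CP}^3$, where the vanishing cycles suffice. We show that in general they do not.

\subsection{Conventions}

Lagrangians are closed, connected, embedded and oriented. (Non-orientable ones exist in abundance \cite{DHL}.) Homology has integer coefficients unless otherwise indicated, and we identify classes with their Poincar\'e duals. We write $S^1=\R/\Z$.

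Floer theory is done over the Novikov field
\[ \Lambda:=\Big\{\sum_{j\ge0}c_jT^{E_j}: c_j\in\mathbb{F}_2(\xi_1,\xi_2),\ E_j\in\R,\ E_j\to+\infty\Big\}.\]
The \emph{universal local system} on a torus has rank one and holonomies $\xi_1,\xi_2$ along a basis of $H_1$. We use only classical pseudoholomorphic curve theory.

\subsection{Main results}

\begin{main}\label{thm:A}
There is a closed symplectic four-manifold $(X,\omega)$ with the following properties:
\begin{enumerate}
\item $X$ is homeomorphic to the K3 surface, and $[\omega]$ is integral.
\item Every basic class is a rational multiple of $K_X$, and $V(X,\omega)$ has signature $(2,18)$.
\item Every Lagrangian in $X$ is a torus, and the classes of Lagrangians span an isotropic sublattice of rank $2$.
\end{enumerate}
\end{main}

In particular no class of non-zero square in $V(X,\omega)$ has a multiple which is a sum of Lagrangians. It also follows that all symplectomorphisms of $X$ preserve an isotropic plane in $V(X,\omega)$. Hence they realize a subgroup of infinite index among the isometries of $H_2(X)$ fixing $[\omega]$ and the basic classes.

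The obstruction behind Theorem \ref{thm:A} is quite general. Let $(\Sigma,\sigma)$ be a compact connected surface with non-empty boundary, equipped with an area form. Let $\phi$ be an area-preserving diffeomorphism which is the identity near $\partial\Sigma$. We set
\[ M_\phi:=\frac{\Sigma\times\R}{(x,t+1)\sim(\phi(x),t)},\qquad U_\phi:=(M_\phi\times S^1,\ \sigma+dt\wedge ds),\]
where $s$ is the coordinate on $S^1$. The boundary of $U_\phi$ consists of three-tori. We close them off with symplectic manifolds that we call \emph{positive caps} (Definition \ref{defn:cap}). The complement of a neighbourhood of a fibre in the elliptic surface $E(m)$, for $m\ge 2$, is an example. If $\phi$ is pseudo-Anosov, we call the resulting closed manifold a \emph{pseudo-Anosov closure} of $U_\phi$. These include the Fintushel--Stern manifolds $E(m)_K$ for $m\ge2$ and all hyperbolic fibred knots $K$, and their analogues for links \cite{FS1}.

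\begin{main}\label{thm:B}
Let $X$ be a pseudo-Anosov closure of $U_\phi$. Then every Lagrangian $S\subset X$ satisfies
\[ S\cdot(\gamma\times S^1)=0\qquad\text{for all }\gamma\in H_1(M_\phi).\]
\end{main}

\begin{rmk}
The piece $U_\phi$ contributes the Alexander polynomial of $M_\phi$ to the Seiberg--Witten invariant. Theorem \ref{thm:B} goes beyond the adjunction inequality when that polynomial fails to involve all of $H_1(M_\phi)$, and we will arrange this. For products $M\times S^1$ with $M$ closed, Kronheimer \cite{Kr} proved a genus bound for smooth surfaces in terms of the Thurston norm, which gives a similar conclusion. Theorem \ref{thm:B} is a Lagrangian counterpart which survives when the fundamental group is killed. We do not know if it holds for all smooth surfaces with $S\cdot S=2g-2$.
\end{rmk}

We obtain Theorem \ref{thm:B} by taking Euler characteristics in the following vanishing theorem. In \S\ref{sec:diag} we define a class of simple closed curves in $\Sigma$, which we call \emph{diagonal}, and show that they span $H_1(\Sigma;\Q)$.

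\begin{main}\label{thm:C}
Let $X$ be a pseudo-Anosov closure of $U_\phi$, and $a\subset\Sigma$ a diagonal curve. Equip the Lagrangian torus $L=a\times\{0\}\times S^1$ with the universal local system. For a suitable almost-complex structure, $L$ bounds no non-constant holomorphic discs, $HF(L,L)\neq0$, and
\[ HF(S,L)=0\]
for every Lagrangian $S$ with the trivial local system for which this group is defined.
\end{main}

\subsection{The method, and earlier work}

Fix $S$, and let $r(a)$ be the dimension of $HF(S,a\times S^1)$. As the local system is universal, $r$ is unchanged by non-Hamiltonian isotopies. Moving the torus once around $M_\phi$ gives $r(\phi(a))=r(a)$. On the other hand, for large $n$ the curves $\phi^n(a)$ and $\phi^{-n}(a)$ form a fine grid, in which we draw three staircases that follow $a$. They exhibit three copies of $a\times S^1$ as a summand of a mapping cone built from the other two tori. Therefore
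\[ 3r(a)\le r(\phi^n(a))+r(\phi^{-n}(a))=2r(a),\]
and $r(a)=0$.

Several of the ingredients have a history. Seidel \cite{SeF} introduced the idea of carrying families of objects around a mapping torus, to obtain information that survives the loss of the fundamental group. It was developed by Kartal \cite{Ka1,Ka2}. The comparison of Floer complexes along an isotopy is Fukaya's trick \cite{Fu,Ab}. Rank inequalities coming from exact triangles were used by Keating \cite{Ke}, and pseudo-Anosov maps were studied through Fukaya categories of surfaces in \cite{DHKK}. The tori $a\times S^1$ were studied with gauge theory by Vidussi \cite{Vi} and Fintushel--Stern \cite{FS2}. Finally, Sheridan and Smith \cite{SS} used mirror symmetry to constrain Lagrangians in K3 surfaces with irrational K\"ahler forms. There $V(X,\omega)$ is itself small, whereas in Theorem \ref{thm:A} it has corank two.

\section{Geometric setup}

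\subsection{Caps}

A \emph{standard collar} for a boundary component of a symplectic four-manifold is an identification of a neighbourhood of it with $(A\times T^2,\sigma+dt\wedge ds)$, where $A$ is an annulus foliated by circles. We write $F:=\{pt\}\times T^2$. The Lagrangian plane field spanned by the circles and $\partial_s$ trivializes the canonical bundle over the collar. So a compact symplectic manifold $Z$ with standard collars has a relative canonical class
\[ K_Z\in H^2(Z,\partial Z)\cong H_2(Z).\]
Standard collars can be glued, using an area-preserving identification of the annuli and any element of $SL_2(\Z)$ on $T^2$. Relative canonical classes add under gluing.

\begin{defn}\label{defn:cap}
A \emph{positive cap} is a compact symplectic four-manifold $Z$ with connected boundary and a standard collar, such that $K_Z=d[F]$ for an integer $d\ge1$.
\end{defn}

\begin{example}\label{eg:Em}
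Let $E(m)^\circ$ be the complement of a standard neighbourhood of a smooth fibre in $E(m)$. There is a meromorphic two-form with a simple pole along that fibre, and zeros along $m-1$ others. So $K_{E(m)^\circ}=(m-1)[F]$.
\end{example}

Until \S\ref{sec:ex} we fix a pseudo-Anosov closure $X=U_\phi\cup\bigcup_iZ_i$, with $K_{Z_i}=d_i[F_i]$. We now write $A\subset\Sigma$ for a collar of the whole boundary on which $\phi$ is the identity.

\subsection{The flat structure}

We refer to \cite{FLP} for pseudo-Anosov maps. Let $\hat\Sigma$ be obtained by collapsing each boundary circle of $\Sigma$ to a marked point, and let $\psi$ be the pseudo-Anosov representative of $\phi$ on $\hat\Sigma$. Let $P$ consist of the marked and singular points, and put $\Sigma^\circ:=\hat\Sigma\setminus P$. This surface has a flat structure with transition maps $z\mapsto\pm z+c$, in which $\psi$ has derivative $\pm\mathrm{diag}(\lambda,\lambda^{-1})$ with $\lambda>1$. The horizontal and vertical foliations are minimal, and have no closed leaves and no leaves joining points of $P$.

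\begin{lem}\label{lem:normal}
After shrinking $A$, and changing $\phi$ without changing $X$, there exist a finite $\phi$-invariant set $B\subset\Sigma\setminus A$, an open embedding $\Sigma^\circ\subset\Sigma\setminus(A\cup B)$, and a line field $\ell$ tangent to the fibres of $M_\phi$ away from the orbits of $B$, such that:
\begin{enumerate}
\item $\Sigma\setminus\Sigma^\circ$ consists of a closed collar and points of $B$;
\item $\ell$ is tangent to the circles on $A$, has a singularity with at least three prongs at each point of $B$, and is homotopic to the horizontal line field on $\Sigma^\circ\times\{0\}$;
\item for each simple closed curve $\gamma\subset\Sigma^\circ$, the curves $\phi(\gamma)$ and $\psi(\gamma)$ are isotopic in $\Sigma\setminus(A\cup B)$.
\end{enumerate}
\end{lem}

\begin{proof}
Blow up each marked point to a circle, and attach an annulus foliated by circles. This recovers $\Sigma$, with a foliation extending the horizontal one. Each prong at a marked point becomes a three-pronged singularity, so all singularities have at least three prongs. Let $B$ be the singular set. Extend $\psi$ to a map $\psi'$ which preserves the circles, and is the identity on $A$. By twisting along the circles we arrange that $\psi'$ is isotopic to $\phi$ relative to $A$.

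The isotopy moves $B$ along a braid. Any braid is realized by a Hamiltonian isotopy supported away from $A$. After composing $\phi$ with such an isotopy, it becomes isotopic to $\psi'$ relative to $A\cup B$, and the foliation gives the required line field. The effect on $U_\phi$ is to replace $ds$ by $ds-dH$ in the symplectic form, for a function $H$ on $M_\phi$ vanishing near the boundary. This is undone by a translation in $s$.
\end{proof}

Let $T_j\subset U_\phi$ be the products of the orbits of $B$ with $S^1$, and $n_j\ge3$ the corresponding numbers of prongs. The Lagrangian plane field $\ell\oplus\R\partial_s$ trivializes the square of the canonical bundle on $U_\phi\setminus\bigcup T_j$. Its relative Chern class is dual to
\[ D:=\sum_j(n_j-2)\,T_j+\sum_i2d_i\,F_i.\]
All coefficients of $D$ are positive.

A \emph{product torus} is the image in $U_\phi$ of $\gamma\times C\subset\Sigma\times(\R\times S^1)$. Here $\gamma\subset\Sigma\setminus(A\cup B)$ is a simple closed curve with winding number zero relative to $\ell$, and $C$ is a small graph over a circle $\{t_0\}\times S^1$. The curve $\gamma$ does not bound a disc, because all singularities of $\ell$ have negative index. Product tori are Lagrangian, and admit gradings in the complement of $D$. A polygon $u$ with boundary on graded product tori, inputs $x_1,\dots,x_k$ and output $x_0$ lies in a moduli space of expected dimension
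\begin{equation}\label{eqn:dim}
|x_0|-|x_1|-\dots-|x_k|+k-2-u\cdot D.
\end{equation}
Likewise a disc has Maslov index $-u\cdot D$, and a sphere has $2c_1(u)=-u\cdot D$.

\subsection{Almost-complex structures}

Fix complex structures $j_t$ on the fibres of $M_\phi$, independent of $t$ on $A$ and for $|t|\le1/4$. Let $\cJ$ be the space of $\omega$-tame almost-complex structures on $X$ which equal $j_t\oplus i$ on $U_\phi$. They are unconstrained in the interiors of the caps.

A \emph{slab} is a region $\{|t-t_0|\le1/8\}\subset U_\phi$. Given a slab, we call a Hamiltonian \emph{vertical} if its restriction to $U_\phi$ is a function of $(t,s)$ supported in the slab.

\begin{lem}\label{lem:confine}
Let $u$ be a disc or polygon with boundary on product tori in a common slab. Suppose it is pseudoholomorphic for almost-complex structures in $\cJ$ and a vertical inhomogeneous term. Then $u\cdot D\ge0$. If $u$ meets the interior of a cap then $u\cdot D\ge2$, and otherwise $u$ lies in the slab.
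\end{lem}

\begin{proof}
The tori $T_j$, and all the tori $\{pt\}\times T^2$ in the collars, are almost-complex and are preserved by vertical Hamiltonian flows. They are disjoint from the boundary conditions, so $u$ intersects them positively. To reach $Z_i$ the curve must cross its collar, which gives $u\cdot F_i\ge1$.

Otherwise $u$ lifts to $\Sigma\times\R\times S^1$. Its projection to $\R\times S^1$ has degree zero outside the slab, and is holomorphic over a band on either side of it. By the open mapping theorem it misses both bands.
\end{proof}

\begin{lem}\label{lem:nodisc}
Given finitely many one-parameter families of product tori, a generic $J_0\in\cJ$ admits no non-constant spheres, and no non-constant discs with boundary on any of these tori.
\end{lem}

\begin{proof}
A disc contained in $U_\phi$ lifts to $\Sigma\times\R\times S^1$, and has zero area because $\gamma$ and $C$ are non-contractible. The same holds for spheres. So a non-constant disc or sphere meets the interior of a cap, and simple ones are regular for generic $J_0$. By Lemma \ref{lem:confine} a simple disc has Maslov index $\mu\le-2$, so in a one-parameter family it moves in dimension $(\mu-1)+1<0$. A simple sphere has $c_1\le0$, so moves in dimension $2c_1-2<0$. Hence there are no simple curves. Every non-constant sphere covers a simple one, and by Lazzarini's theorem \cite{La} the class of every non-constant disc is a positive sum of classes of simple discs.
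\end{proof}

\section{Diagonal curves}\label{sec:diag}

\begin{defn}
A \emph{diagonal curve} is a smooth simple closed curve in $\Sigma^\circ$ whose tangent line is nowhere horizontal or vertical.
\end{defn}

Diagonal curves have winding number zero, and are permuted by $\psi$.

\subsection{Diagonal curves span homology}

\begin{lem}\label{lem:span}
Diagonal curves span $H_1(\Sigma^\circ;\Q)$, and hence $H_1(\Sigma;\Q)$.
\end{lem}

\begin{proof}
Let $h\in H^1(\Sigma^\circ;\Q)$ vanish on all diagonal curves. Choose a direction $\vartheta$, neither horizontal nor vertical, in which no segment joins points of $P$. The foliation in direction $\vartheta$ is then minimal. Fix $N$ large, and call an oriented horizontal segment $I$ \emph{short} if it is the midline of an embedded parallelogram whose other sides have direction $\vartheta$ and length greater than $N|I|$. Any segment joining the top of the parallelogram to its bottom has direction close to $\vartheta$.

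The first-return arcs to $I$ in direction $\vartheta$ sweep out finitely many bands. The complement of $I$ and one arc from each band consists of discs, each containing at most one point of $P$. So these arcs, closed up along $I$, generate $H_1(\Sigma^\circ)$. Each meets the parallelogram only in its two ends.

An arc with one end on each side of $I$ can be closed up inside the parallelogram to a diagonal curve, so $h$ vanishes on it. If all arcs are of this kind we are done. Otherwise the foliation is non-orientable. Then for every short $I$ there are both \emph{upper} and \emph{lower} arcs, meaning arcs with both ends above, or both ends below, $I$; the two kinds have the same total width. Orient these arcs from their left end to their right end. Given an upper arc $\alpha$ and a lower arc $\beta$, join their left ends and their right ends by disjoint segments in the parallelogram. After smoothing we get a diagonal curve in the class $\alpha-\beta$. Therefore $h$ takes a single value $h(I)$ on all upper and lower arcs.

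An arc whose ends lie in the interior of $I$, and which avoids the endpoints of $I$, persists when $I$ is moved slightly. So $h(I)$ is a locally constant function of $I$. Since the foliation is non-orientable, $I$ can be joined through short segments to the same segment with the opposite orientation. That reversal exchanges upper with lower and left with right. Hence $h(I)=-h(I)$, and $h=0$.
\end{proof}

\subsection{Zigzags}\label{subsec:zig}

Fix a diagonal curve $a$, and put
\[ b:=\psi^n(a),\qquad c:=\psi^{-n}(a).\]
As $n\to\infty$, the tangent lines of $b$ become uniformly horizontal and those of $c$ uniformly vertical. For large $n$ the slopes of $a$, $b$ and $c$ lie in three disjoint intervals. A small isotopy of $b$ removes any triple points.

By a \emph{triangle} we mean an immersed disc in $\Sigma^\circ$ with three convex corners, and sides on $a$, $b$ and $c$. Its side on $a$ is the \emph{base}, and the opposite corner is the \emph{apex}.

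A \emph{zigzag} is a cyclic sequence of triangles $\Delta_1,\Delta_1',\dots,\Delta_m,\Delta'_m$, called its \emph{teeth}, with the following properties. Their bases subdivide $a$, at points $p_1,q_1,\dots,p_m,q_m$ with $p_j\in a\cap b$ and $q_j\in a\cap c$. The tooth $\Delta_j$ has base $[p_j,q_j]$, and $\Delta'_j$ has base $[q_j,p_{j+1}]$. The $\Delta_j$ lie on one side of $a$, and the $\Delta'_j$ on the other.

\begin{lem}\label{lem:zig}
For $n$ sufficiently large there are three zigzags such that:
\begin{enumerate}
\item all of their subdivision points and apexes are distinct;
\item any triangle whose apex is one of these apexes, and which has a second corner at one of these subdivision points, is one of the teeth.
\end{enumerate}
\end{lem}

\begin{proof}
First, the sides of all triangles have length at most a constant $R$, independent of $n$. Indeed, the sides develop to three graphs in the plane with slopes in disjoint intervals, so any two meet only once. The triangle therefore develops injectively. The slope of its base is bounded away from $0$ and $\infty$, so it contains a round disc whose radius is a fixed fraction of its diameter. That disc immerses isometrically in $\hat\Sigma\setminus P$, so its radius is at most the diameter of $\hat\Sigma$.

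Next, $b$ crosses $a$ near any given point of $a$ once $n$ is large. Indeed, arcs of $b$ of a fixed large length subconverge to horizontal paths. Such a path passes through $P$ at most once, so contains a long leaf segment, which is nearly dense by minimality. The same applies to $c$.

Now draw three closed staircases in a thin neighbourhood of $a$, made of alternately horizontal and vertical segments, each crossing $a$ once. Any sufficiently fine subdivision of $a$ into an even number of arcs determines such a staircase. Each leaf meets $a$ in a countable set. So we may suppose that all the horizontal segments of the three staircases lie on distinct leaves which avoid $P$, and similarly for the vertical ones.

For large $n$, choose a point of $a\cap b$ near each horizontal crossing, and a point of $a\cap c$ near each vertical crossing. The arcs of $b$ of length $2R$ centred at the chosen points converge to segments of distinct non-closed leaves. Hence they are embedded and pairwise disjoint, and the same holds for $c$. Consecutive arcs cross near the corners of the staircases. This gives three zigzags satisfying (1).

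Consider a triangle as in (2), say with apex $v$ and a corner at a chosen point $p\in a\cap b$. Its side on $b$ has length at most $R$, so $v$ lies on the arc centred at $p$. By disjointness, $v$ is the apex of one of the two teeth adjacent to $p$, and the triangle shares its side on $b$ with that tooth. The developed curves $a$ and $c$ through the ends of this side meet at most once, so the triangle is that tooth. The argument for a corner on $c$ is the same.
\end{proof}

The slopes determine the cyclic order in which $a,b,c$ appear around the boundary of a triangle, so it is the same for all triangles. Exchanging the names of $b$ and $c$ if necessary, we assume it is the order for which triangles contribute to the product $CF(b,c)\otimes CF(a,b)\to CF(a,c)$.

Let $a'$ be a very small Hamiltonian perturbation of $a$, meeting it transversely in two points which are not on $b$ or $c$. Points $p\in a\cap b$ and $q\in a\cap c$ have counterparts $p'\in a'\cap b$ and $q'\in a'\cap c$. In the universal cover of $\Sigma^\circ$, a triangle is the same as a triple of pairwise intersecting lifts of the curves. So triangles based on $a$ correspond bijectively to triangles based on $a'$.

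Now consider immersed quadrilaterals with convex corners and sides on $a,b,c,a'$, in this order. At one point of $a\cap a'$ the corner has angle close to $0$, and at the other it has angle close to $\pi$. Call the latter point $e_a$. Quadrilaterals with a corner at $e_a$ correspond bijectively to triangles together with a passage of the base through $e_a$: the boundary switches between $a$ and $a'$ there. Exactly one tooth of each zigzag gives such a quadrilateral.

\section{Floer theory}

\subsection{Floer cohomology in dimension four}\label{subsec:floer}

We call a tame almost-complex structure $J$ \emph{good} for a Lagrangian $L$ if every non-constant sphere has $c_1\ge1$, and every non-constant disc on $L$ has Maslov index at least $2$. A generic $J$ is good. Indeed simple spheres and discs move in dimensions $2c_1-2$ and $\mu-1$, the Maslov index $\mu$ is even, and \cite{La} reduces the claim to simple discs.

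An \emph{object} is a Lagrangian $L$ with a rank-one local system and a good $J$ for which simple curves are regular. The weighted count of Maslov index $2$ discs through a generic point is denoted $w(L)\in\Lambda$. For transverse objects, $CF(L_0,L_1)$ is generated by the intersection points. The differential $\mu^1$ counts strips for a generic path of almost-complex structures joining the two given ones, weighted by $T^{\mathrm{area}}$ and holonomy. We recall two standard facts:
\begin{itemize}
\item $\mu^1$ is odd for the grading by intersection signs, and $(\mu^1)^2=(w(L_0)+w(L_1))\cdot\mathrm{id}$.
\item The objects with $w=0$ form a category with morphism spaces $HF$, independent of auxiliary choices. Two such objects are isomorphic if they are joined by a Hamiltonian isotopy $L_\tau$ and a path $J_\tau$, with $J_\tau$ good for $L_\tau$.
\end{itemize}
The proofs are those of \cite{Oh}, \cite[\S2]{ShF} and \cite{SeQ}. Monotonicity is used there to exclude bubbles of non-positive index and to make sums finite. Here goodness excludes such bubbles on the boundary, and the Novikov field takes care of convergence. In the interior one meets families of almost-complex structures of dimension at most three. These generically carry no spheres with $c_1<0$, and spheres with $c_1=0$ miss the curves in moduli spaces of dimension at most one \cite{HS}.

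From now on $S$ is an object with trivial local system and $w(S)=0$. Product tori carry the universal local system and a structure $J_0$ as in Lemma \ref{lem:nodisc}. We put
\[ r(L):=\dim_\Lambda HF(S,L).\]
This does not depend on the basis of $H_1(L)$ used for the local system, since a change of basis acts by an automorphism of $\Lambda$.

\subsection{Non-Hamiltonian isotopies}

\begin{lem}\label{lem:flux}
Let $L_\tau$ be a smooth family of product tori bounding no non-constant $J_0$-holomorphic discs. Then $r(L_\tau)$ is constant.
\end{lem}

\begin{proof}
We show it is constant near any given parameter value, which we take to be $0$. After a Hamiltonian isotopy, $S$ is transverse to $L_0$. So for small $\tau$ there is a smooth isotopy $g_\tau$ of $X$ with $g_\tau(S)=S$ and $g_\tau(L_0)=L_\tau$. Push forward by $g_\tau$ the path of almost-complex structures defining $CF(S,L_0)$. It remains tame, and defines a Floer complex for $(S,L_\tau)$ whose strips are the $g_\tau\circ u$.

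This complex computes $r(L_\tau)$. To see this, let $J_S$ be the structure attached to $S$, and let $\tau'$ run from $0$ to $\tau$. Then $(g_{\tau'})_*J_S$ is good for $S$, and $(g_\tau g_{\tau'}^{-1})_*J_0$ is good for $L_\tau$. These paths join the pushed-forward structures to the original ones.

Cartan's formula gives $g_\tau^*\omega-\omega=d\nu$ with $\nu|_S=0$, because the isotopy is tangent to $S$. Moreover $\nu|_{L_0}$ is closed. Join the intersection points to a base point of $L_0$, so that each strip $u$ has a boundary class $h(u)\in H_1(L_0)$. After rescaling generators, the matrix entries of the two differentials are
\[ \sum_uT^{\omega(u)}\xi^{h(u)}\qquad\text{and}\qquad\sum_uT^{\omega(u)+\nu(h(u))}\xi^{h(u)},\]
and both converge by Gromov compactness. So corresponding minors are convergent sums of monomials $T^E\xi^h$, related by the injective substitution $(E,h)\mapsto(E+\nu(h),h)$. Distinct monomials cannot cancel, as $\xi_1$ and $\xi_2$ are algebraically independent. Hence the same minors vanish, and the differentials have the same rank.
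\end{proof}

\subsection{Four product tori}\label{subsec:four}

Take $a,b,c,a'$ as in \S\ref{subsec:zig}. Let $C_0=\{0\}\times S^1$, and let $C_1,C_2,C_3$ be small Hamiltonian perturbations of it, such that any two of the four meet transversely in two points and there are no triple points. Define
\[ L_0:=a\times C_0,\quad L_1:=b\times C_1,\quad L_2:=c\times C_2,\quad L_3:=a'\times C_3.\]
The local systems have holonomy $\xi_1$ along the first factor and $\xi_2$ along the second. We orient $a'$ like $a$, and all the $C_i$ alike.

These tori are joined by families of product tori. Indeed, $a\times\{t\}\times S^1$ for $t\in[-n,n]$ joins $L_0$ to $\phi^{\pm n}(a)\times C_0$, and Lemma \ref{lem:normal}(3) joins these to $L_1$ and $L_2$. A small Hamiltonian isotopy joins $L_0$ to $L_3$. We choose $J_0$ by applying Lemma \ref{lem:nodisc} to these families; note that it does not depend on $S$. Lemma \ref{lem:flux} gives
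\begin{equation}\label{eqn:equal}
r(L_0)=r(L_1)=r(L_2).
\end{equation}

Put $S$ in general position. We will use the operations $\mu^k$, $k\le4$, attached to ordered subsequences of $(S,L_0,L_1,L_2,L_3)$. They are defined as in \cite[\S9]{SeB}, with the almost-complex structure along each boundary component equal to that of the corresponding object. We impose two conditions on the perturbation data.

First, on polygons with no boundary on $S$ we use almost-complex structures in $\cJ$ and vertical inhomogeneous terms, the latter vanishing on strips. This leaves enough freedom for transversality. Curves meeting a cap are made regular by perturbing there. By Lemma \ref{lem:confine} any other curve is a pair, consisting of a holomorphic polygon in $\Sigma$ and a perturbed one in $\R\times S^1$. Non-constant holomorphic polygons in a surface are automatically regular, as are constant strips, and the rigid polygons are the immersed ones with convex corners \cite[\S13b]{SeB}. A generic vertical term makes the pair regular.

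Second, pentagons give a four-dimensional family of almost-complex structures, which could carry spheres with $c_1<0$. To prevent this, observe that the paths chosen for strips form a finite graph in the space of almost-complex structures. Extend it to a generic family parametrized by $\R^3$, which lies in $\cJ$ over a ball containing the paths for pairs of tori. This family has no spheres with $c_1<0$. We draw all almost-complex structures on polygons from it, by generic maps to $\R^3$, and obtain transversality from the inhomogeneous terms. Bubbling is then excluded as in \S\ref{subsec:floer}, and the $A_\infty$ relations hold.

We turn to gradings. Each complex $CF(C_i,C_j)$ has a generator $e$ in degree $0$, representing the unit, and one generator in degree $1$. As the slopes of $a,b,c$ lie in disjoint intervals, all intersection points of two of these curves have the same degree. Grade $a'$ like $a$, and shift $b$ and $c$ so that $CF(a,b)$ and $CF(c,a')$ lie in degree $0$. Then $CF(a,c)$ and $CF(b,a')$ lie in degree $1$. A tooth is a rigid triangle, so $CF(b,c)$ lies in degree $1$. It follows that $e_a$ has degree $0$. Thus the degrees that occur are
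\begin{equation}\label{eqn:degs}
\begin{array}{ll}
0,1&\text{in }CF(L_0,L_1),\ CF(L_2,L_3);\\
1,2&\text{in }CF(L_1,L_2),\ CF(L_0,L_2),\ CF(L_1,L_3);\\
0,1,2&\text{in }CF(L_0,L_3).
\end{array}
\end{equation}
For a cochain $x$ between curves in $\Sigma$ we write $\bar x:=x\otimes e$. We write $\mu^k_\Sigma$ for the weighted counts of the triangles and quadrilaterals of \S\ref{subsec:zig}.

\begin{lem}\label{lem:prod}
The differential vanishes on the six complexes \eqref{eqn:degs}. For $x\in CF(a,b)$, $f\in CF(b,c)$ and $y\in CF(c,a')$ we have, up to fixed non-zero scalars,
\begin{align*}
\mu^2(\bar f,\bar x)&=\overline{\mu^2_\Sigma(f,x)},\qquad \mu^2(\bar y,\bar f)=\overline{\mu^2_\Sigma(y,f)},\\
\mu^3(\bar y,\bar f,\bar x)&=\overline{\mu^3_\Sigma(y,f,x)}+(\text{terms of positive degree}).
\end{align*}
\end{lem}

\begin{proof}
By \eqref{eqn:dim} and Lemma \ref{lem:confine}, a rigid curve meeting a cap raises degree by at least two more than usual. Comparing with \eqref{eqn:degs}, such curves contribute nothing to $\mu^1$ or to these values of $\mu^2$, and only terms of positive degree to $\mu^3$.

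The remaining curves are pairs. A rigid strip is constant in one factor, and in the other is one of the two thin bigons between $a$ and $a'$, or between $C_i$ and $C_j$. The two bigons have equal weights, so they cancel.

For the triangles in question, and for quadrilaterals with output $e_a\otimes e$, the component in $\Sigma$ has expected dimension $-u\cdot D$. By regularity it is rigid and misses $B$, so it lies in $\Sigma^\circ$ and is counted by $\mu^k_\Sigma$. It determines the conformal structure on the domain. The count of second components on this fixed domain is the product of the units $e$, which is a fixed non-zero multiple of $e$.
\end{proof}

\begin{lem}\label{lem:local}
The ring $E:=HF(L_0,L_0)$ is four-dimensional and local. There is an isomorphism of objects $\iota\in HF(L_0,L_3)$, and composition with $\iota$ takes the maximal ideal of $E$ to the span of the generators of positive degree.
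\end{lem}

\begin{proof}
The Hamiltonian isotopy from $L_0$ to $L_3$ gives $\iota$, so $\dim E=4$ by Lemma \ref{lem:prod}. Compute $E$ using the Hamiltonian of that isotopy, supported near $L_0$. The complex has generators in degrees $0,1,1,2$, and so has zero differential. The product, and composition with $\iota^{\pm1}$, can be defined using almost-complex structures in $\cJ$ and Hamiltonians supported away from $D$. Then $u\cdot D\ge0$, so by \eqref{eqn:dim} these operations do not decrease degree. The generators of positive degree therefore span a nilpotent ideal of codimension one in $E$, with the stated image.
\end{proof}

\subsection{The rank inequality}

\begin{lem}\label{lem:cochains}
There are $f\in CF(b,c)$, and $x_i\in CF(a,b)$ and $y_i\in CF(c,a')$ for $i=1,2,3$, such that
\[ \mu^2_\Sigma(f,x_i)=0,\qquad\mu^2_\Sigma(y_i,f)=0,\qquad\mu^3_\Sigma(y_j,f,x_i)=\delta_{ij}\,e_a.\]
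\end{lem}

\begin{proof}
Take the zigzags of Lemma \ref{lem:zig}. For a tooth $\Delta$, let $v(\Delta)$ be its apex and $\wt(\Delta)$ its weight. Let $\rho(\Delta)\wt(\Delta)$ be the weight of the corresponding triangle based on $a'$. Put
\[ f:=\sum_\Delta\wt(\Delta)^{-1}v(\Delta),\]
summing over the teeth of all three zigzags. Using the subdivision points of the $i$th zigzag, put
\[ x_i:=\sum_jp_j,\qquad y_i:=\sum_j\epsilon_j\,q'_j,\]
with coefficients $\epsilon_j\in\Lambda^\times$ to be chosen. By Lemma \ref{lem:zig}(2), only teeth contribute to the products in question. In $\mu^2_\Sigma(f,x_i)$ each $q_j$ appears twice with coefficient $1$, so this product vanishes. Next,
\[ \mu^2_\Sigma(y_i,f)=\sum_j\epsilon_j\big(\rho(\Delta_j)\,p'_j+\rho(\Delta'_j)\,p'_{j+1}\big).\]
We can choose the $\epsilon_j$ to make this vanish provided that $\prod_j\rho(\Delta_j)=\prod_j\rho(\Delta'_j)$. The holonomies cancel in $\rho$, so $\rho(\Delta)=T^{\pm\alpha(\Delta)}$, where $\alpha(\Delta)$ is the signed area between $a$ and $a'$ over the base. The sign records the side of $a$ on which the tooth lies. The ratio of the two products is therefore $T$ raised to the total signed area between $a$ and $a'$, and this area is zero.

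Finally, a quadrilateral contributing to $\mu^3_\Sigma(y_j,f,x_i)$ comes from a tooth belonging to both the $i$th and $j$th zigzags, whose base contains $e_a$. There is none if $i\neq j$, and exactly one if $i=j$. Rescaling the $y_i$ completes the proof.
\end{proof}

\begin{prop}\label{prop:ineq}
We have $3\,r(L_0)\le r(L_1)+r(L_2)$.
\end{prop}

\begin{proof}
Let $Q:=CF(S,L_1)\oplus CF(S,L_2)$ be the mapping cone of $\mu^2(\bar f,-)$, so that
\[ \dim H(Q)\le r(L_1)+r(L_2).\]
Define maps $\alpha_i:CF(S,L_0)\to Q$ and $\beta_j:Q\to CF(S,L_3)$ by
\begin{align*}
\alpha_i(m)&:=\big(\mu^2(\bar x_i,m),\ \mu^3(\bar f,\bar x_i,m)\big),\\
\beta_j(m_1,m_2)&:=\mu^3(\bar y_j,\bar f,m_1)+\mu^2(\bar y_j,m_2).
\end{align*}
By Lemmas \ref{lem:prod} and \ref{lem:cochains}, the cochains $\bar x_i,\bar f,\bar y_j$ are closed and $\mu^2(\bar f,\bar x_i)=\mu^2(\bar y_j,\bar f)=0$. The $A_\infty$ relations then show that $\alpha_i$ and $\beta_j$ are chain maps, and that $\mu^4(\bar y_j,\bar f,\bar x_i,-)$ is a homotopy
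\[ \beta_j\circ\alpha_i\simeq\mu^2\big(\mu^3(\bar y_j,\bar f,\bar x_i),-\big).\]
Write $[\mu^3(\bar y_j,\bar f,\bar x_i)]=\iota\circ g_{ji}$ with $g_{ji}\in E$. By Lemmas \ref{lem:prod}--\ref{lem:cochains}, the matrix $(g_{ji})$ is a non-zero multiple of the identity modulo the maximal ideal. Hence it is invertible, and the composition
\[ HF(S,L_0)^{\oplus3}\xrightarrow{\ \alpha\ }H(Q)\xrightarrow{\ \beta\ }HF(S,L_3)^{\oplus3}\]
is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We have $L=L_0$, and $HF(L,L)\neq0$ by Lemma \ref{lem:local}. Proposition \ref{prop:ineq} and \eqref{eqn:equal} give $3r(L)\le2r(L)$, so $r(L)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Make $S$ into an object, using a generic almost-complex structure and the trivial local system. Let $L$ be the torus associated to a diagonal curve, and make $S$ transverse to it. The Euler characteristic of $CF(S,L)$ is $\pm S\cdot L$. If $w(S)\neq0$, then $\mu^1$ is an odd automorphism of $CF(S,L)$, so the Euler characteristic vanishes. If $w(S)=0$, it vanishes by Theorem \ref{thm:C}. By Lemma \ref{lem:span}, it follows that $S\cdot(\gamma\times S^1)=0$ for all $\gamma$ in the image of $H_1(\Sigma)$.

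That image has corank one in $H_1(M_\phi)$. The class $2K_X=[D]$ has the form $\gamma\times S^1$, where $\gamma$ is a positive combination of closed orbits and so has non-zero degree over the base circle. Since $K_X\cdot S=0$, the result follows.
\end{proof}

\section{The homotopy K3 surface}\label{sec:ex}

\subsection{The monodromy}

Let $\Sigma$ have genus one and two boundary circles $\partial_1,\partial_2$. Choose curves $\gamma_1,\gamma_2$ meeting once. A neighbourhood of their union is a one-holed torus $\Sigma_1$, whose boundary we call $\alpha$. Let $\gamma_1'$ be obtained by sliding $\gamma_1$ across $\partial_2$, so that it still meets $\gamma_2$ once. Let $\alpha'$ bound a neighbourhood of $\gamma_1'\cup\gamma_2$. Writing $\tau$ for Dehn twists, we define
\[ \beta:=\tau_{\alpha'}(\alpha),\qquad\phi_0:=\tau_{\gamma_1}\tau_{\gamma_2}^{-1},\qquad\phi:=\phi_0\,\tau_\alpha\tau_\beta^{-1}.\]
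The restriction of $\phi_0$ to $\Sigma_1$ is the monodromy of the figure-eight knot. Let $o_i\subset\partial M_\phi$ be the orbit of a point of $\partial_i$.

\begin{lem}\label{lem:phi}
The map $\phi$ is pseudo-Anosov. Furthermore, the following hold for both $\phi$ and $\phi_0$:
\begin{enumerate}
\item The inclusion of either boundary torus in $M_\phi$ is a homology equivalence, and $[o_1]=[o_2]=:o$.
\item $K_{U_\phi}=2[F]$.
\item The Alexander polynomial of $M_\phi$ is $o^2-3o+1$.
\item $\pi_1(M_\phi)$ is normally generated by $\partial_1$ and $o_2$.
\end{enumerate}
\end{lem}

\begin{proof}
The curves $\alpha$ and $\alpha'$ are not isotopic, because $[\gamma_1']\notin H_1(\Sigma_1)$. Distinct non-peripheral separating curves in $\Sigma$ intersect, so
\[ i(\alpha,\beta)=i(\alpha,\alpha')^2>0.\]
The only non-peripheral essential curve disjoint from $\gamma_1\cup\gamma_2$ is $\alpha$. So the multicurves $\gamma_1\sqcup\alpha$ and $\gamma_2\sqcup\beta$ fill $\Sigma$. The map $\phi$ twists positively along each component of the first, and negatively along each component of the second. It is therefore pseudo-Anosov by Penner's theorem \cite{Pe}.

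We prove (1)--(4) for $\phi$; the same arguments apply to $\phi_0$. Let $\eta$ be an arc from $\partial_1$ to $\partial_2$ disjoint from $\Sigma_1$.

(1) The curves $\alpha,\alpha',\beta$ are null-homologous, so $\phi$ acts on $H_1(\Sigma)$ as $\phi_0$ does, and the cycle $\phi(\eta)-\eta$ is null-homologous. The latter gives $[o_1]=[o_2]$. Since $\phi_0-1$ is invertible on $H_1(\Sigma_1)$, the group $H_1(M_\phi)$ is freely generated by $[\partial_1]=-[\partial_2]$ and $o$. The statement about $H_2$ follows by duality.

(2) Choose a trivialization of $T\Sigma$. A diffeomorphism $g$ fixing a neighbourhood of the boundary changes it by a class $\kappa(g)\in H^1(\Sigma,\partial\Sigma)\cong H_1(\Sigma)$. Up to sign and multiples of $o$, the relative Euler class of the vertical tangent bundle of $M_\phi$ is the image of $\kappa(\phi)$ in $H_1(M_\phi)$. Now $\kappa(gh)=\kappa(g)+g_*\kappa(h)$, and $\kappa(\tau_\gamma)$ is a multiple of $[\gamma]$. Hence $\kappa(\phi)\in H_1(\Sigma_1)$, which maps to zero. So $K_{U_\phi}$ is a multiple of $[F]$, and the multiple is $-\chi(\Sigma)=2$.

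(3) The universal abelian cover of $M_\phi$ is $\tilde\Sigma\times\R$, where $\tilde\Sigma$ is the infinite cyclic cover dual to $\eta$. Both $\Sigma_1$ and $\tau_{\alpha'}(\Sigma_1)$ lift to $\tilde\Sigma$, because $\tau_{\alpha'}$ acts trivially on homology. So all lifts of $\alpha$ and $\beta$ are closed and null-homologous, and the lifted twists act trivially on $H_1(\tilde\Sigma)$. This module is freely generated over the deck group by lifts of $\gamma_1$ and $\gamma_2$. The Alexander polynomial is thus the characteristic polynomial of $\phi_0$ on $H_1(\Sigma_1)$.

(4) If we cap $\partial_1$ with a disc, then $\alpha$ and $\beta$ both become parallel to $\partial_2$, and their twists cancel. The mapping torus becomes the exterior of the figure-eight knot, with meridian $o_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Attaching each new piece along $\partial_1\times T^2$, define
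\[ Z:=E(1)^\circ\cup U_{\phi_0},\qquad Y:=Z\cup U_\phi.\]
By Example \ref{eg:Em} and Lemma \ref{lem:phi}, we have $K_Z=2[F]$ and $K_Y=4[F]$, so both are positive caps. Glue two copies of $Y$, using the quarter turn $(t,s)\mapsto(s,-t)$ on $T^2$:
\[ X:=Y\cup_{T^3}Y.\]
Then $K_X=8[F]$. The manifold $X$ is a pseudo-Anosov closure of each of its two copies of $U_\phi$, the caps being $Z$ and $Y$.

\subsubsection*{Homeomorphism type}
The manifold $E(1)^\circ$ is simply connected. So is $Z$, by Lemma \ref{lem:phi}(4), since $o_1$ and $o_2$ are freely homotopic in $M_{\phi_0}$. It follows that the $s$-circle in $\partial Y$ is null-homotopic in $Y$, and that the $t$-circle normally generates $\pi_1(Y)$. The quarter turn exchanges these circles, so $\pi_1(X)=1$. The pieces $U_{\phi_0}$ and $U_\phi$ contribute nothing to the Euler characteristic or signature, which are therefore $24$ and $-16$. The intersection form is even because $K_X$ is. By Freedman's theorem \cite{Fr}, $X$ is homeomorphic to the K3 surface.

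Since $H^1(Y)=0$ and $H^2(Y)$ is torsion-free, $H_2(T^3)$ embeds as a primitive isotropic sublattice $W\subset H_2(X)$ of rank $3$. It has a basis $F,R_s,R_t$, where $R_s$ and $R_t$ are the products of $\partial_2$ with the $s$- and $t$-circles. The torus $F$ has area $1$, and the other two are Lagrangian. As $b^+(X)=3$, the lattice $W^\perp/W$ is negative definite.

\subsubsection*{The symplectic form}
The union of the two copies of $U_\phi$ has the homology of $T^3$. So we can change $[\omega]$ to any nearby class with the same restriction to $W$, by adding a small closed form supported inside the two copies of $Z$. They remain positive caps.

Modulo $W$, there are only finitely many classes $v\in W^\perp$ with $v\cdot v=-2$, and none of them lies in $W\otimes\Q$. Since $\omega(W)=\Z$, we can choose the perturbation so that $[\omega]$ is rational and
\begin{equation}\label{eqn:roots}
\omega(v)\notin\Z\qquad\text{for all such }v.
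\end{equation}

\subsubsection*{Lagrangians}
Let $S\subset X$ be a Lagrangian of genus $g$. Applying Theorem \ref{thm:B} to the first copy of $U_\phi$ gives $S\cdot F=S\cdot R_s=0$. Applying it to the second gives $S\cdot R_t=0$. So $[S]\in W^\perp$, and therefore $2g-2=S\cdot S\le0$. The case $g=0$ is excluded by \eqref{eqn:roots}. Hence $S$ is a torus, $S\cdot S=0$, and $[S]\in W$. As $\omega(S)=0$, we conclude that
\[ [S]\in\Z R_s\oplus\Z R_t.\]
This proves (3). Multiplying $\omega$ by a positive integer makes its class integral, which completes the proof of (1).

\subsubsection*{Basic classes}
We cut $X$ along three-tori, on each of which $[\omega]$ is non-zero, into two copies each of $E(1)^\circ$, $U_{\phi_0}$ and $U_\phi$. By Taubes' product formula \cite{Ta}, the Seiberg--Witten invariant of $X$, as an element of $\Z[H_2(X)]$, is the product of the relative invariants of the pieces. The invariant of $E(1)^\circ$ is $1$. That of $M\times S^1$, for $b_1(M)>1$, is the symmetrized Alexander polynomial of $M$ with each variable $\gamma$ replaced by $2(\gamma\times S^1)$ (see \cite{MeT,McT}). Writing $\theta$ for the element of the group ring corresponding to $F$, Lemma \ref{lem:phi}(3) gives
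\[ SW_X=\pm(\theta^2-3+\theta^{-2})^4.\]
So all basic classes are multiples of $F=K_X/8$. The classes $F$ and $[\omega]$ span a plane of signature $(1,1)$, and $V(X,\omega)$ is its orthogonal complement, which has signature $(2,18)$. This proves (2). \qed

\end{document}
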